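# An optimal $p$-adic criterion for $E$-operators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This article determines by what power of $p^{-1/(p-1)}$ the $p$-adic condition in the theorem of Manjra and Remmal on $E$-operators can be relaxed. We find the exact threshold, first for an operator and then for a single solution of an arbitrary equation.

We begin with some notation. Let $K$ be a number field and $V_0$ its set of finite places. For $v\in V_0$ above $p=p(v)$, we take $|p|_v=1/p$ and put $\pi_v=p^{-1/(p-1)}$. For $\psi\in K[x,d/dx]$ and $r>0$, let $R_v(\psi,r)\le r$ be the generic radius of convergence of $\psi$ on $|x|_v=r$. We call a set $\Sigma\subset V_0$ *thin* if $\prod_{v\in\Sigma}\pi_v\ne0$.

A sequence $(a_n)$ of algebraic numbers has *geometric size* if, for some $C$, the conjugates of $a_n$ are bounded by $C^{n+1}$. It has *geometric denominators* if $a_0,\dots,a_n$ have a common denominator at most $C^{n+1}$. A series $\sum c_nx^n$ is *arithmetic Gevrey of order* $s\in\mathbb Q$ if $(c_n/n!^s)$ has both properties. The holonomic ones of order $0$ and $-1$ are the $G$-functions and the $E$-functions.

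A $G$-operator is an operator $\phi$ satisfying Bombieri's condition $\prod_vR_v(\phi,1)\neq0$. By work of the Chudnovskys and André, the minimal operator of a $G$-function is of this kind [A1]. André defined $E$-operators as the Fourier–Laplace transforms of $G$-operators and conjectured a $p$-adic description of them [A2, 4.7]. Manjra and Remmal corrected and proved that conjecture [MR, Théorème 1.1]: *$\psi$ is an $E$-operator if and only if*

- **(A)** *the slopes of its Newton–Ramis polygon lie in $\{-1,0\}$, and*
- **(B)** $\prod_{v\in V_0}R_v(\psi,\pi_v)\pi_v^{-1}\ne0$.

Manjra then gave a criterion at infinity, again in terms of a non-vanishing product of radii [Ma]. Lepetit developed the theory for functions in Siegel's broader sense [Le]. None of these conditions allows the loss of a fixed power $\pi_v^\delta$ at every place. Our first result does.

**Theorem 1.1.** *Let $\psi\in K[x,d/dx]$ have order $m\ge1$, no singularity outside $\{0,\infty\}$, and Katz invariant at most $1$ at infinity. The following are equivalent:*

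1. *$\psi$ is an $E$-operator;*
2. *$R_v(\psi,\pi_v)>\pi_v^{1+1/m}$ for all $v$ outside a thin set;*
3. *for each $v$ outside a thin set, there is an $r\in(0,\pi_v]$ with $R_v(\psi,r)>\pi_vr^{1/m}$.*

*For every $m\ge2$, the equivalence fails if $>$ is replaced by $\ge$ in (2) or (3), even for operators satisfying* (A).

**Corollary 1.2.** *Let $m\ge2$ and $s\ge1$. Among the operators of order $m$ in Theorem 1.1, the condition $\prod_vR_v(\psi,\pi_v^s)\pi_v^{-s}\ne0$ characterizes the $E$-operators, over all number fields, if and only if $s<m/(m-1)$.*

The theorem of [MR] is the case $s=1$, under the stronger hypothesis (A). Our second result involves only one solution and assumes nothing about singularities, slopes or exponents.

**Theorem 1.3.** *Let $F=\sum a_nx^n/n!\in K[[x]]$ be annihilated by an operator of order $m\ge2$ in $K[x,d/dx]$, with $(a_n)$ of geometric size. If $(n!^\varepsilon a_n)$ has geometric denominators for some rational $\varepsilon$ with $0\le\varepsilon<1/(m-1)$, then $F$ is an $E$-function. For every $m\ge2$, this is false for $\varepsilon=1/(m-1)$.*

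Theorem 6.1 extends the positive statement to all Gevrey orders.

Siegel's definition allows denominators of size $n!^\varepsilon$ for every $\varepsilon>0$. It is conjectured to give the same class of functions (see [FR]). Theorem 1.3 proves the variant in which $(a_n)$ has geometric size and the extra denominator *divides* $n!^\varepsilon$. We do not prove the conjecture itself, and we do not know whether "thin" can be replaced by "of density zero" in Theorem 1.1.

Theorem 1.1 is reduced to [MR] by a gap in the values of the generic radius. The mechanism is the rationality of radii that comes from the Frobenius antecedents of Christol and Dwork ([CD], cf. [Ke, §10.7]). Theorem 1.3 needs a gap for the valuations of the coefficients of one solution, uniform in $p$. We derive it from a recurrence of step $p$ and the Dwork–Robba bounds. An average over scales then brings us within reach of the Chudnovskys' inequality.

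The article is organized as follows. Section 2 collects notation and local tools. Section 3 recalls what we need about $E$-functions and $G$-operators. Section 4 proves the necessity of our conditions and the optimality of the constants. Section 5 establishes the two local gaps, and Section 6 deduces sufficiency.

## 2. Notation and elementary results

### 2.1 Conventions

Put $\theta=x\,d/dx$. Let $\mathcal O_v$ be the ring of integers of $K_v$. Let $|\cdot|_r$ be the Gauss norm of radius $r$ on $K_v(x)$, and $\mathcal K_r$ the corresponding completion. Vectors and matrices carry the maximum norm. "Almost all" means all but finitely many, and $\log_p$ is the real logarithm to base $p$.

We use the estimates of Legendre, Chebyshev and Mertens:
$$\log|k!|_v=-\frac{k\log p}{p-1}+O(\log n)\quad(k,p\le n),$$
$$\sum_{p\le n}\log n=O(n),\qquad\sum_{p\le n}\frac{\log p}p=\log n+O(1).$$
In particular, the complement of a thin set is infinite.

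### 2.2 Newton–Ramis polygon

The hypothesis of Theorem 1.1 means that, up to a left factor $cx^\ell$,
$$\psi=\theta^m+A_1\theta^{m-1}+\dots+A_m,\qquad A_i\in K[x,1/x],\quad\deg A_i\le i.\tag{2.1}$$
The positive slopes of $\psi$ at infinity are the positive degrees in $x$ of the roots of
$$\chi(\xi)=\xi^m+A_1\xi^{m-1}+\dots+A_m.$$
Condition (A) requires in addition that every $A_i$ lie in $K[x]$ and that every positive slope be $1$.

### 2.3 Generic radius of convergence

Fix $v$ and write $\pi=\pi_v$. A differential module of rank $m$ over $\mathcal K_r$ has subsidiary radii $R=R_1\le\dots\le R_m\le r$, where $R$ is the generic radius. We use three standard facts.

**(R1)** [Ke, Theorem 11.3.2]. For an operator (2.1), each $\log(R_1\cdots R_j)$ is a continuous, concave, piecewise affine function of $\log r$. The slopes of $\log R$ are fractions with denominator at most $m$.

**(R2)** [Ke, Theorem 6.5.3, Corollary 6.5.4]. For the module defined by $\theta^m+\sum A_i\theta^{m-i}$ with $A_i\in\mathcal K_r$, the ratios $R_i/r$ smaller than $\pi$ are the numbers $\pi/|\xi|$, where $\xi$ runs through the roots of $\chi$ with $|\xi|>1$. Thus
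$$\min(\pi,R/r)=\pi\big/\max\big(1,\max_i|A_i|_r^{1/i}\big).$$
(The reference uses $d/dx$. Since $x^i(d/dx)^i=\theta(\theta-1)\cdots(\theta-i+1)$, the two forms are equivalent.)

**(R3)** [CD], [Ke, Theorem 10.4.2]. If $R/r>\pi$, the module is the pull-back under $x\mapsto x^p$ of a module of rank $m$ over $\mathcal K_{r^p}$ with generic radius $R^p$.

**Lemma 2.3.1.** *If the $A_i$ in (2.1) lie in $\mathcal O_v[x]$, then $R_v(\psi,r)\ge\pi\min(1,r)$ for all $r>0$, and $R_v(\psi,r)/r$ is non-increasing.*

*Proof.* The bound follows from (R2). By concavity, a slope of $\log R$ larger than $1$ would contradict it as $r\to0$. ∎

### 2.4 Wronskians

We use the following case of the Dwork–Robba theorem ([DR], [DGS, IV.3.1]). Let $U_0,\dots,U_m$ be linearly independent polynomials over a complete extension of $\mathbb Q_p$. Define rational functions $G_{s,j}$ by $U_i^{(s)}/s!=\sum_{j=0}^mG_{s,j}U_i^{(j)}$ for all $i$. Then $|G_{s,j}|_1\le\max(1,s)^m$.

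**Lemma 2.4.1.** *Let $U_0,\dots,U_m\in K_v[x]$ be non-zero, with pairwise disjoint supports contained in a set of $\Lambda$ consecutive integers. Then, for every $r>0$,*
$$\big|\det(\theta^jU_i)_{0\le i,j\le m}\big|_r\ge\Lambda^{-m(m+1)}\prod_i|U_i|_r.$$

*Proof.* Extend the field, rescale, and divide by a common power of $x$. We may then assume $r=1$, $|U_i|_1=1$ and $\deg U_i<\Lambda$. The determinant is a power of $x$ times the Wronskian $W$ of the $U_i$.

The reductions of the $U_i$ have disjoint supports, so they are linearly independent. So are their Taylor expansions at $1$. Hence $\det(U_i^{(s_j)}/s_j!)$ has norm $1$ for suitable $s_0,\dots,s_m<\Lambda$. This determinant equals $W\det(G_{s_j,l})$, and $|\det(G_{s_j,l})|_1\le\Lambda^{m(m+1)}$. ∎

## 3. $E$-functions and $G$-operators

### 3.1 $E$-functions

Every $E$-function is annihilated by an $E$-operator, and every solution in $K[[x]]$ of an $E$-operator is an $E$-function [A2, 4.2, 4.3]. The $v$-adic radii of convergence $r_v(F)$ of an $E$-function satisfy [MR, Corollaire 3.1.2]
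$$\prod_v\min(1,r_v(F)\pi_v^{-1})\ne0.\tag{3.1}$$

### 3.2 $G$-operators

Let $y=\sum y_nx^n\in K[[x]]$ be non-zero and holonomic, with minimal operator $\phi$. Define matrices $G_k$ by $Y^{(k)}=G_kY$ for the solutions $Y$ of the companion system of $\phi$. Put
$$M_v(n)=\max_{0\le k\le n}|G_k/k!|_1,\qquad\eta(n)=\sum_w\log\max(1,|y_0|_w,\dots,|y_n|_w),$$
where $w$ runs through all places of $K$, finite and infinite. The quantitative form of the Chudnovskys' theorem ([A1, VI, p. 122], restated in [A3, Remarque 2.4]) gives positive integers $C_1,C_2$ such that, for all large $n$,
$$\sum_{v\in V_0}\log M_v(n)\le C_1\big(n+\eta(C_2n)\big).\tag{3.2}$$

**Proposition 3.2.1.** *If $\liminf\eta(n)/n<\infty$, then $y$ is a $G$-function.*

*Proof.* By Leibniz's rule, the $n$-th power of the derivation on the module of $\phi$ over $\mathcal K_1$ has norm at most $|n!|_vM_v(n)$. The spectral norm of the derivation is $\pi_v/R_v(\phi,1)$. Hence
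$$\liminf_{n}\ n^{-1}\log M_v(n)\ge-\log R_v(\phi,1).$$
Since $\eta$ is non-decreasing, the right side of (3.2) is $O(n)$ along an infinite sequence. Fatou's lemma gives $\prod_vR_v(\phi,1)\neq0$. So $\phi$ is a $G$-operator, and its solutions in $K[[x]]$ are $G$-functions [A1, IV.5.2 and V]. ∎

## 4. Necessary conditions

An $E$-operator satisfies (B). The places with $R_v(\psi,\pi_v)\pi_v^{-1}\le\pi_v^{1/m}$ then form a thin set. This proves (1)⇒(2) in Theorem 1.1, and (2)⇒(3) is clear. We next show that (A) is necessary for (3).

**Lemma 4.1.** *If an operator (2.1) does not satisfy* (A), *then for almost all $v$ we have $R_v(\psi,r)\le\pi_vr^{1/m}$ for all $r<1$.*

*Proof.* Take $v$ at which all non-zero coefficients of the $A_i$ are units.

If some $A_i$ has a pole at $0$, then $|A_i|_r>1$ for $r<1$. So (R2) gives $R<\pi_vr\le\pi_vr^{1/m}$.

Otherwise, some slope at infinity lies in $(0,1)$. Let $j$ be the number of positive slopes, counted with multiplicity. Their sum is the integer $e=\deg A_j$, so $e\le j-1$. For $r>1$, (R2) gives $\prod_{i\le j}(R_i/r)=\pi_v^jr^{-e}$. By concavity, the left side is at most the right side for all $r$. For $r<1$ we obtain $(R/r)^j\le\pi_v^jr^{1-j}$, that is, $R\le\pi_vr^{1/j}\le\pi_vr^{1/m}$. ∎

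The following example proves all the optimality claims of the introduction.

**Example 4.2.** Let $m\ge2$, $\alpha=\sqrt2$, $K=\mathbb Q(\alpha)$ and
$$\psi=\theta^m-(m-1)^{m-1}x^{m-1}\big(\theta+(m-1)\alpha\big).$$
This operator satisfies (A). With the Pochhammer notation, the series
$$\Phi(x,z)=\sum_{k\ge0}\frac{(\alpha+z)_k}{(1+z)_k^m}\,x^{(m-1)(k+z)}$$
satisfies $\psi\Phi=(m-1)^mz^mx^{(m-1)z}$. So its coefficients of $z^0,\dots,z^{m-1}$ form a basis of solutions. They are polynomials in $\log x$ over $K[[x]]$, in which the coefficients of $x^{(m-1)k}$, $k\ge1$, have $v$-adic absolute value at most $k^m|k!|_v^{-m}$.

Therefore $R_v(\psi,r)=r$ for $r\le\pi_v^{m/(m-1)}$. Also $R_v(\psi,1)\ge\pi_v$ by Lemma 2.3.1. Concavity gives
$$R_v(\psi,r)\ge\min(r,\pi_vr^{1/m})\qquad\text{for all }v\in V_0\text{ and }r\le1.$$
In particular, $R_v(\psi,\pi_v)\ge\pi_v^{1+1/m}$ at every place.

Now let $F=\Phi(x,0)=\sum a_nx^n/n!$. If $p\equiv\pm3\pmod8$, every $(\alpha)_k$ is a $v$-adic unit, so $r_v(F)=\pi_v^{m/(m-1)}$. These places do not form a thin set. By (3.1), $F$ is not an $E$-function, and so $\psi$ is not an $E$-operator.

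However, the non-zero $a_n$ have $n=(m-1)k$ and satisfy
$$a_n=\frac{n!}{k!^{m-1}}\cdot\frac{(\alpha)_k}{k!},\qquad n!^{1/(m-1)}a_n=\Big(\frac{n!}{k!^{m-1}}\Big)^{m/(m-1)}(\alpha)_k.$$
Thus $(a_n)$ has geometric size, and the numbers $n!^{1/(m-1)}a_n$ are algebraic integers.

## 5. Local gaps

### 5.1 The generic radius

**Proposition 5.1.1.** *Let $v$ be unramified over $\mathbb Q$, and let $\psi$ be as in (2.1) with all $A_i\in\mathcal O_v[x]$. Then either $R_v(\psi,\pi_v)\ge\pi_v^{1+1/p}$, or $R_v(\psi,r)\le\pi_vr^{1/m}$ for all $r\le\pi_v$.*

*Proof.* Write $\pi=\pi_v$ and $R(r)=R_v(\psi,r)$, and suppose $R(\pi)<\pi^{1+1/p}$. Let $\lambda$ be the slope of $\log R$, as a function of $\log r$, just to the right of $r=\pi$. By Lemma 2.3.1, $R(1)\ge\pi>R(\pi)$ and $\lambda\le1$. Concavity gives $\lambda>0$, so $\lambda\ge1/m$ by (R1).

By concavity again, $R(r)\le R(\pi)(r/\pi)^{1/m}$ for $r\le\pi$. It therefore suffices to prove $R(\pi)\le\pi^{1+1/m}$, and we may assume $R(\pi)>\pi^2$.

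On a small interval $\pi\le r\le\pi'$, the function $\log R$ is affine and $\pi<R(r)/r<\pi^{1/p}$. For such $r$, the antecedent given by (R3) has relative radius $(R(r)/r)^p<\pi$. Choose a cyclic vector for it and apply (R2). As $v$ is unramified, the value group of $\mathcal K_{r^p}$ is $p^{\mathbb Z}r^{p\mathbb Z}$. Hence
$$(R(r)/r)^p=\pi\,(p^ar^{pj})^{-1/k},\qquad a,j\in\mathbb Z,\quad1\le k\le m.$$
There are countably many triples $(a,j,k)$, so one of them serves for two values of $r$. It then serves for the whole interval, and $\lambda=1-j/k$.

Put $r=\pi$ and use $\pi^p=\pi/p$:
$$(R(\pi)/\pi)^p=\pi^\lambda p^{-(a-j)/k}.$$
The left side is less than $\pi\le\pi^\lambda$, so $a-j\ge1$. Consequently $(R(\pi)/\pi)^p\le(\pi/p)^{1/m}=\pi^{p/m}$. ∎

### 5.2 The coefficients of one solution

Let $f=\sum c_nx^n\in K[[x]]$ be annihilated by an operator $\psi$ of order $m$, and assume that $f$ is not a polynomial. After multiplying by a constant and a power of $x$, we may write
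$$\psi=\sum_{j=0}^dx^jP_j(\theta),\qquad P_j\in\mathcal O_K[t],\quad\max_j\deg P_j=m,\quad P_0P_d\ne0.\tag{5.1}$$
Put
$$\mathcal S=\{a/j:\ a,j\in\mathbb Z,\ a\le m,\ 1\le j\le d\}.$$

With $q_j(n)=P_{d-j}(n+j)$, we have $\sum_jq_j(n)c_{n+j}=0$. Fix $n_0\ge0$ such that $q_0(n)q_d(n)\ne0$ for $n\ge n_0$. For these $n$, the vector $\mathbf c_n={}^t(c_n,\dots,c_{n+d-1})$ is non-zero, and $\mathbf c_{n+1}=T(n)\mathbf c_n$ with $T$ a companion matrix. All minors of $T$ lie in $q_d^{-1}\mathcal O_K[n]$, and the entries of $T^{-1}$ lie in $q_0^{-1}\mathcal O_K[n]$. Set
$$g_v(n)=\log|\mathbf c_n|_v,\qquad\ell_v=\frac{\log p}p.$$

Fix real numbers $s_0<s_1$ with $(s_0,s_1)\cap\mathcal S=\emptyset$. **In this subsection, implied constants depend only on $K,\psi,f,s_0,s_1$.** Call $v$ *good* if:

- $v$ is unramified, and $p$ exceeds a sufficiently large constant;
- the non-zero coefficients of the $P_j$ are $v$-adic units;
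- the non-zero $c_n$ with $n<n_0+d$ are $v$-adic units.

Almost all places are good, and $g_v(n_0)=0$ at a good place.

**Proposition 5.2.1.** *Let $v$ be good and $X\ge p$. The integers in $[n_0,X]$ can be divided into at most $2m+2$ intervals, on each of which one of the following inequalities holds for all $a\le b$:*
$$g_v(b)-g_v(a)\le s_0(b-a)\ell_v+O\big((b-a)\ell_v/p+\log X\big),\tag{L}$$
$$g_v(b)-g_v(a)\ge s_1(b-a)\ell_v-O\big((b-a)\ell_v/p+\log X\big).\tag{H}$$

The proof rests on three lemmas, in which $v$ is good.

**Lemma 5.2.2.** *For $n_0\le a\le b\le X$ and $X\ge2$, we have $|g_v(b)-g_v(a)|=O((b-a)\ell_v+\log X)$.*

*Proof.* We have $|q_0(n)|_v\le|\mathbf c_{n+1}|_v/|\mathbf c_n|_v\le|q_d(n)|_v^{-1}$. Each $q\in\{q_0,q_d\}$ is a unit times at most $m$ factors $n-\alpha$, with $|\alpha|_v\le1$.

Fix such an $\alpha$, and let $n^*$ be an integer of $[a,b)$ that is $v$-adically closest to it. Liouville's inequality gives $|n^*-\alpha|_v\ge|q(n^*)|_v\ge X^{-O(1)}$. For the other $n\in[a,b)$ we have $|n-\alpha|_v\ge|n-n^*|_v$. The product of the latter numbers is at least $|(b-a)!|_v\ge\pi_v^{b-a}$. ∎

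Put $\tau=(s_0+s_1)/2$ and $\gamma=(s_1-s_0)/2$. For integers $k\ge0$, define
$$H(k)=\log_p|\mathbf c_{n_0+pk}|_v-\tau k.$$

**Lemma 5.2.3.** *There is a union $Z$ of $O(1)$ residue classes modulo $p$ such that, if $0\le a\le k\le b$ and $[a,b]\cap Z=\emptyset$, then*
$$H(k)\le\max\big(H(a)-\gamma(k-a),\ H(b)-\gamma(b-k)\big)+O(1).$$

*Proof.* Let $|\cdot|$ be the Gauss norm of radius $1$ on $K_v(t)$. It is invariant under $t\mapsto t+1$ and has value group $p^{\mathbb Z}$.

Let $\mathcal A=\mathcal O_v[pt]$. If $V\in\mathcal A$ and $|V|=p^{-e}$, the reduction of $p^{-e}V$ has degree at most $e$. So $|V(k)|_v=|V|$ for all integers $k$ outside at most $e$ classes modulo $p$.

Call a rational function *moderate* if it equals $U/V$ with $U,V\in\mathcal A$ and $|V|\ge p^{-O(1)}$. A bounded number of sums, products and shifts preserves this property. A moderate $Q$ satisfies $|Q(k)|_v\le|Q|\le p^{O(1)}$ outside $O(1)$ classes. If also $|Q|\ge p^{-O(1)}$, then $1/Q$ is moderate and $|Q(k)|_v=|Q|$ outside $O(1)$ classes.

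*Step 1: a scalar recurrence of step $p$.* Put
$$B(t)=T(n_0+pt+p-1)\cdots T(n_0+pt),\qquad D_j(t)=\prod_{i=0}^{p-1}q_j(n_0+pt+i)\quad(j=0,d).$$
As a polynomial in $z=pt$, $D_j$ reduces to $\prod_{i\in\mathbb F_p}\bar q_j(z+i)$. This vanishes to order at most $m$ at $z=0$, so $|D_j|\ge p^{-m}$. The entries of $B^{-1}$ lie in $D_0^{-1}\mathcal A$. By Cauchy–Binet, the minors of $B$ lie in $D_d^{-1}\mathcal A$. In particular,
$$\text{every minor of }B\text{ has norm at most }p^m.\tag{5.2}$$

Let $B_i(t)=B(t+i-1)\cdots B(t)$, with $B_0$ the identity. Since $p$ is large, there is an integer $k_0$ with $|D_j(k_0+i)|_v=|D_j|$ for $j=0,d$ and $0\le i<d$.

We build a cyclic vector by the usual interpolation. Let $\mathbf w(t)$ be the row vector of polynomials of degree less than $d$ such that $\mathbf w(k_0+i)$ is row $i$ of $B_i(k_0)^{-1}$, for $0\le i<d$. Lagrange's formula gives $|\mathbf w|\le p^{md}$, so $\mathbf w$ has moderate entries.

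The matrix $Y(t)$ with rows $\mathbf w(t+i)B_i(t)$, $0\le i<d$, has moderate entries, and $Y(k_0)$ is the identity. Its denominators $D_d(t+i)$ attain their norms at $k_0$, so $|\det Y|\ge1$. Thus $Y^{-1}$ has moderate entries too.

The matrix $\widetilde B(t)=Y(t+1)B(t)Y(t)^{-1}$ is a companion matrix. Write its last row as $-(Q_0,\dots,Q_{d-1})$ and put $Q_d=1$. The $Q_j$ are moderate. For $k\ge0$ outside $O(1)$ classes, the numbers $u_k=\mathbf w(k)\mathbf c_{n_0+pk}$ satisfy
$$\sum_{j=0}^dQ_j(k)u_{k+j}=0,\qquad\max_{0\le j<d}\log_p|u_{k+j}|_v=H(k)+\tau k+O(1).\tag{5.3}$$

*Step 2: the bound $\max_j|Q_j|\le p^m$.* Let $j$ be the largest index attaining the maximum. We may assume $j<d$. For small $\epsilon>0$ we have $|Q_i|p^{i\epsilon}<|Q_j|p^{j\epsilon}$ for all $i\ne j$. So the diagonal term strictly dominates in
$$\Delta_L=\det\big(Q_{j+l-i}(t+i)\big)_{0\le i,l<L},$$
where $Q_i=0$ for $i\notin[0,d]$. Hence $|\Delta_L|=|Q_j|^L$.

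On the other hand, $\pm\Delta_L$ is the minor on the last $d-j$ rows and columns of
$$\widetilde B(t+L-1)\cdots\widetilde B(t)=Y(t+L)B_L(t)Y(t)^{-1}.$$
To see this, consider the $L$ equations $\sum_lQ_l(t+i)z_{i+l}=0$, $0\le i<L$, with $z_0=\dots=z_{j-1}=0$. The minor is the determinant of the map from the first $d-j$ to the last $d-j$ coordinates of a solution $(z_j,\dots,z_{L+d-1})$. Up to sign, this is the ratio of the complementary maximal minors of the system, which are $\Delta_L$ and $1$.

By (5.2) and Cauchy–Binet, $|\Delta_L|\le p^{mL+O(1)}$. Letting $L\to\infty$ gives the bound.

*Step 3: a maximum principle.* Suppose that two indices $i<j$ attain $\max_l|Q_l|p^{l\lambda}$. Then
$$\lambda=\frac{\log_p|Q_i|-\log_p|Q_j|}{j-i}.$$
If $\lambda>0$, comparison with $Q_d=1$ gives $|Q_j|\ge1$, so the numerator is at most $m$ by Step 2. If $\lambda\le0$, the numerator is at most $0$. In both cases $\lambda\in\mathcal S$.

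Hence a single index $j^*$ attains the maximum for all $\lambda\in(s_0,s_1)$. It satisfies $|Q_{j^*}|\ge p^{(d-j^*)\tau}\ge p^{-O(1)}$, and for every $j$,
$$|Q_j|\le|Q_{j^*}|\,p^{-\tau(j-j^*)-\gamma|j-j^*|}.$$
Choose $Z$ so that, for $k\notin Z$, (5.3) holds, $|Q_j(k)|_v\le|Q_j|$ for all $j$, and equality holds for $j^*$.

Put $\omega_i=\log_p|u_i|_v-\tau i$. If $a+j^*\le i<b+j^*$ and $u_i\ne0$, the recurrence at $i-j^*$ gives an index $i'\ne i$ in $[a,b+d)$ with
$$\omega_i\le\omega_{i'}-\gamma|i-i'|.$$
Start from $i\in[k,k+d)$ with $\omega_i=H(k)+O(1)$, and iterate. Since $\omega$ strictly increases, the process stops, at some $i''\in[a,a+d)\cup[b,b+d)$. Then $\omega_i\le\omega_{i''}-\gamma|i-i''|$, and (5.3) at $a$ or $b$ finishes the proof. ∎

Call $[a,b]$ an *$h$-hump* if $H(k)\ge\max(H(a),H(b))+h$ for some $k$ with $a<k<b$.

**Lemma 5.2.4.** *There is a constant $C_0=O(1)$ with the following property. If an interval of length $L$ contains $m+1$ $h$-humps with disjoint interiors, then $h\le C_0(1+\log_pL)$.*

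*Proof.* Let $[a_i,b_i]$, $0\le i\le m$, be the humps. Put $r=p^{-\tau/p}$ and
$$U_i=\sum_{n_0+pa_i\le n<n_0+pb_i}c_nx^n.$$
For $N\ge n_0$, the recurrence shows that $\psi(\sum_{n\ge N}c_nx^n)$ is supported in $[N,N+d)$. Its coefficients are $\mathcal O_K$-linear combinations of the entries of $\mathbf c_N$. Hence
$$\log_p|\psi U_i|_r\le\max(H(a_i),H(b_i))+O(1)\le\log_p|U_i|_r-h+O(1).$$

Let $A(x)$ be the coefficient of $\theta^m$ in $\psi$, so that $|A|_r\ge p^{-O(1)}$. Multiplying $\det(\theta^jU_i)$ by $A$ amounts to replacing the row $(\theta^mU_i)_i$ by $(\psi U_i)_i$. Since $\theta$ does not increase norms,
$$|\det(\theta^jU_i)|_r\le p^{-h+O(1)}\prod_i|U_i|_r.$$
Now compare with Lemma 2.4.1 for $\Lambda=pL$. ∎

*Proof of Proposition 5.2.1.* Put $h=1+C_0(1+\log_pX)$. Say that an interval *rises* if it contains $a<b$ with $H(b)-H(a)\ge h$. Say that it *falls* if it contains $a<b$ with $H(b)-H(a)\le-h$.

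From left to right, cut the integers in $[0,(X-n_0)/p]$ into maximal intervals $[t_i,t_{i+1})$ that do not both rise and fall. Suppose there were more than $2m+2$ of them. Then each $[t_i,t_{i+1}]$ with $0\le i\le2m+1$ would both rise and fall. A rise followed by a fall produces an $h$-hump, so we would have $m+1$ humps with disjoint interiors. This contradicts Lemma 5.2.4.

Let $a<b$ lie in one of our intervals, and put $L=b-a$. Suppose first that this interval does not rise. For an increasing sequence of points, let $\mathcal V^+$ and $\mathcal V^-$ be the sums of the positive and negative parts of the increments of $H$.

*The total variation is large.* The integers of $[a,b]$ outside $Z$ form $O(1+L/p)$ runs, of total length $L-O(1+L/p)$. Let $[a',b']$ be a run. Either $|H(a')-H(b')|\ge\gamma(b'-a')$, or the two affine functions in Lemma 5.2.3 cross inside the run. In the second case, an integer $k$ nearest the crossing satisfies
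$$H(a')+H(b')-2H(k)\ge\gamma(b'-a')-O(1).$$
We thus obtain a subdivision of $[a,b]$ with $q=O(1+L/p)$ steps and
$$\mathcal V^++\mathcal V^-\ge\gamma L-O(1+L/p).\tag{5.4}$$

*The positive variation is small.* Delete, one at a time, interior points that are not strict local extrema along the subdivision. This leaves $\mathcal V^+$ unchanged, and the remaining increments alternate in sign.

While there are $i\ge2$ increments, remove one of least absolute value $\delta_i$. If it is the first or the last, delete its outer endpoint; otherwise delete both endpoints. The signs still alternate, and $\mathcal V^+$ drops by at most $\delta_i$. Put $\delta_i=0$ for the values of $i$ that are skipped. Since the interval does not rise,
$$\mathcal V^+\le h+\sum_{i=2}^q\delta_i,\qquad\delta_i\le h.$$

If $i\ge2m+3$, form $\lfloor i/(2m+3)\rfloor$ disjoint groups of $2m+3$ consecutive increments. One group spans a length $O(L/i)$, and it contains $m+1$ $\delta_i$-humps with disjoint interiors. Lemma 5.2.4 gives $\delta_i=O(1+\log_p(L/i))$.

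The sum of these bounds over $i\le L/p$ is $O(L/p)$, and each remaining bound is $O(1)$. Therefore $\mathcal V^+=O(h+L/p)$. With (5.4), this gives
$$H(b)-H(a)=2\mathcal V^+-(\mathcal V^++\mathcal V^-)\le-\gamma L+O(h+L/p).$$

If the interval does not fall, the same argument bounds $\mathcal V^-$ and gives $H(b)-H(a)\ge\gamma L-O(h+L/p)$.

Since $g_v(n_0+pk)=(H(k)+\tau k)\log p$ and $h\log p=O(\log X)$, these are (L) and (H) along the progression $n_0+pk$. For general $n$, use $k=\lfloor(n-n_0)/p\rfloor$. By Lemma 5.2.2, this adds an error $O(\log X)$. ∎

## 6. Sufficient conditions

*Proof of Theorem 1.1.* Only (3)⇒(1) remains. By Lemma 4.1, $\psi$ satisfies (A). So Lemma 2.3.1 and Proposition 5.1.1 apply at almost all places.

Outside a thin set $\Sigma$, condition (3) excludes the second alternative of the proposition. Hence $R_v(\psi,\pi_v)\pi_v^{-1}\ge\pi_v^{1/p}$ for $v\notin\Sigma$. For almost all $v\in\Sigma$ this ratio is at least $\pi_v$, and it is positive at every place. Since $\sum_p\log p/(p(p-1))$ converges, (B) holds. By [MR, Théorème 1.1], $\psi$ is an $E$-operator. ∎

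*Proof of Corollary 1.2.* For an $E$-operator the product is non-zero, by (B) and Lemma 2.3.1.

Conversely, let $s<m/(m-1)$, so that $\delta=1+s/m-s>0$. If the product is non-zero, then outside a thin set
$$R_v(\psi,\pi_v^s)>\pi_v^{s+\delta}=\pi_v(\pi_v^s)^{1/m}.$$
This is condition (3). For $s\ge m/(m-1)$, the operator of Example 4.2 has product $1$. ∎

We now treat a single solution, for any Gevrey order.

**Theorem 6.1.** *Let $f=\sum c_nx^n\in K[[x]]$ be a solution of an operator (5.1), and let $s_0\le s$ be rational numbers with $(s_0,s]\cap\mathcal S=\emptyset$. If $(n!^{s_0}c_n)$ has geometric size and $(n!^sc_n)$ has geometric denominators, then $f$ is arithmetic Gevrey of order $-s_0$.*

*Proof.* We may assume that $f$ is not a polynomial. Choose $s_1>s$ with $(s_0,s_1)\cap\mathcal S=\emptyset$. Write $s_0=e/e'$ with integers $e$ and $e'>0$, and put $y_n=\lfloor n/e'\rfloor!^{\,e}c_n$. The series $y=\sum y_nx^n$ is holonomic, and $(y_n)$ has geometric size. By the estimates of §2.1, it suffices to show that $y$ is a $G$-function. Set
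$$\mu_v(n)=\log^+\max_{k\le n}|y_k|_v,\qquad\nu_v(n)=\log^+\max_{k\le n+d}|k!|_v^s|c_k|_v.$$
The hypothesis gives $\sum_{v\in V_0}\nu_v(n)=O(n)$. By Proposition 3.2.1, we only need $\sum_{v\in V_0}\mu_v(n)=O(n)$ for infinitely many $n$.

Let $X$ be large and $\sqrt X\le n\le X$. If $p>n$, then $\mu_v(n)\le\nu_v(n)$. At the finitely many places that are not good, $\mu_v(n)\le\nu_v(n)+O(n)$.

Now let $v$ be good with $p\le n$, and put $\mathcal E_v=n\ell_v/p+\log n$. Fix, for each $v$, a partition of $[n_0,X]$ as in Proposition 5.2.1. Let $\beta=\beta_v(n)$ be the left endpoint of the interval containing $n$. For $n_0\le k\le n$, Lemma 5.2.2 and Legendre's formula give
$$|g_v(k)|=O(k\ell_v+\mathcal E_v),\qquad\log|y_k|_v\le g_v(k)-s_0k\ell_v+O(\mathcal E_v).\tag{6.1}$$

If the interval satisfies (L), use (6.1) up to $\beta$ and (L) from $\beta$ onwards. This gives $\mu_v(n)=O(\beta\ell_v+\mathcal E_v)$.

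If it satisfies (H), then
$$s_1n\ell_v-O(\beta\ell_v+\mathcal E_v)\le g_v(n)\le sn\ell_v+\nu_v(n)+O(\mathcal E_v).$$
Since $s_1>s$, we get $n\ell_v=O(\nu_v(n)+\beta\ell_v+\mathcal E_v)$. Moreover, $\mu_v(n)=O(n\ell_v+\mathcal E_v)$ by (6.1).

In both cases $\mu_v(n)=O(\nu_v(n)+\beta_v(n)\ell_v+\mathcal E_v)$. As $\sum_{p(v)\le n}\mathcal E_v=O(n)$, it follows that
$$\frac1n\sum_{v\in V_0}\mu_v(n)=O\Big(1+\sum_{v\text{ good},\ p(v)\le n}\frac{\beta_v(n)}n\,\ell_v\Big).\tag{6.2}$$

Sum (6.2) over the powers of $2$ in $[\sqrt X,X]$. For fixed $v$, the number $\beta_v(n)\le n$ takes at most $2m+2$ values. Each value contributes at most $2$ to $\sum_n\beta_v(n)/n$. By Mertens' estimate, the total is $O(\log X)$.

There are at least $\frac12\log_2X-1$ such powers of $2$. So one of them satisfies $\sum_v\mu_v(n)=O(n)$, with a constant independent of $X$. Letting $X\to\infty$ completes the proof. ∎

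*Proof of Theorem 1.3.* An element $a/j>1$ of $\mathcal S$ satisfies $a/j\ge a/(a-1)\ge m/(m-1)$. So Theorem 6.1 applies with $s_0=1$ and $s=1+\varepsilon$. The last assertion is Example 4.2. ∎

In particular, one solution is enough to recognize an irreducible $E$-operator.

**Corollary 6.2.** *Let $\psi$ have order $m\ge2$, satisfy* (A), *and be of minimal order among the operators annihilating $F=\sum a_nx^n/n!\in K[[x]]$. If $(n!^\varepsilon a_n)$ has geometric denominators for some rational $\varepsilon\in[0,1/(m-1))$, then $\psi$ is an $E$-operator.*

*Proof.* By (A), in (5.1) we have $\deg P_0=m$ and $\deg P_j\le m-j$. For large $n$,
$$a_n=-\sum_{j=1}^d\frac{n(n-1)\cdots(n-j+1)P_j(n-j)}{P_0(n)}\,a_{n-j},$$
and the coefficients are bounded in every complex embedding. So $(a_n)$ has geometric size, and $F$ is an $E$-function by Theorem 1.3.

Let $\psi'$ be an $E$-operator annihilating $F$. Then $\psi$ is a right factor of $\psi'$ over $K(x)$, so $R_v(\psi,\pi_v)\ge R_v(\psi',\pi_v)$ for every $v$. Hence $\psi$ satisfies (B) as well as (A). ∎
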